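# From one Kähler–Einstein metric to the whole Kähler cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact Kähler manifolds of cohomogeneity one which are homogeneous bundles over a flag manifold, with a fiber $F$ that compactifies the tangent bundle of a compact rank one symmetric space. We determine which of them carry a constant scalar curvature metric in every Kähler class. When $b_2(F)=1$, a single integral decides the question, and the existence of a Kähler–Einstein metric is sufficient. The answer is positive for all the projective bundles in the list of Podestà and Spiro. The proof rests on a concavity property of the Duistermaat–Heckman barycenter.

## 1. Introduction

Following Podestà and Spiro [PS], a *K-manifold* is a compact Kähler manifold with $b_1=0$ on which a compact semisimple group $G$ acts isometrically with a hypersurface orbit. We say that it is *of affine type* if it is a holomorphic bundle $M=G\times_{G_Q}F$ over a flag manifold $G/G_Q$, where $F$ is the standard compactification of the tangent bundle of a compact rank one symmetric space (see §2.1). Such a manifold has exactly one complex singular orbit $D$, which is a divisor. No condition is imposed on the Levi form of the regular orbits.

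Let $d=\dim_{\mathbb C}F$ and define $r$ by $c_1(F)=r[D\cap F]$. The roots of $G$ determine positive numbers $a_1,\dots,a_N$ (see §2.3), and we put
$$I(M)=\int_0^{s_*}(t-r+1)\,t^{d-1}\prod_{i=1}^N(a_i^2-t^2)\,dt,\qquad s_*=\min\{r,a_1,\dots,a_N\}.$$
A class in $H^2(M,\mathbb R)$ is called *tame* if its restriction to $F$ is a multiple of $c_1(F)$. All classes are tame unless $F=\mathbb CP^k\times\mathbb CP^k$. We write *cscK* for "constant scalar curvature Kähler".

**Main Theorem.** *Let $M=G\times_{G_Q}F$ be a non-homogeneous K-manifold of affine type.*

1. *Suppose $b_2(F)=1$. Every Kähler class of $M$ contains a cscK metric if and only if either $I(M)>0$, or $I(M)=0$ and $M$ is not Fano. In particular, if $M$ is Kähler–Einstein, then every Kähler class contains a cscK metric.*
2. *Suppose $F=\mathbb CP^k\times\mathbb CP^k$, $k\ge1$. Then (1) holds with "tame Kähler class" in place of "Kähler class". However, $M$ always has a Kähler class containing no extremal metric.*
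3. *Suppose that the regular orbits are Levi non-degenerate. Then $M$ appears in Table 1 and $I(M)>0$. Hence, in lines 1b–5, every Kähler class contains a cscK metric, and in line 1a every tame Kähler class does. All these manifolds are Kähler–Einstein, apart from line 1b with $p=3$, which is not Fano.*

| n° | $G$ | $G/G_Q$ | $F$ |
|---|---|---|---|
| 1a | $\mathrm{SU}_p$, $p\ge3$ | $\mathrm{Gr}_2(\mathbb C^p)$ | $\mathbb CP^1\times\mathbb CP^1$ |
| 1b | $\mathrm{SU}_p$, $p\ge3$ | $\mathrm{Gr}_2(\mathbb C^p)$ | $\mathbb CP^2$ |
| 2 | $\mathrm{SU}_p\times\mathrm{SU}_q$, $p,q\ge2$, $p+q>4$ | $\mathrm{Gr}_2(\mathbb C^p)\times\mathrm{Gr}_2(\mathbb C^q)$ | $\mathbb CP^3$ |
| 3 | $\mathrm{SU}_p$, $p\ge5$ | $\mathrm{Gr}_4(\mathbb C^p)$ | $\mathbb CP^5$ |
| 4 | $\mathrm{SO}_{10}$ | $Q^8$ | $\mathbb CP^7$ |
| 5 | $\mathrm E_6$ | $EIII$ | $\mathbb CP^9$ |

**Table 1**

Podestà and Spiro classified the non-homogeneous K-manifolds with Levi non-degenerate regular orbits whose only complex singular orbit is a divisor. All of them are of affine type. Extending work of Guan and Chen [GC], they constructed Kähler–Einstein metrics on them, leaving four cases open. Part (3) passes from the first Chern class to the Kähler cone and settles these four cases. Two of them, the bundles with fiber $Q^7$ and $Q^9$, turn out not to exist (Lemma 5.4).

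The closest later results are due to Guan [Gu1], [Gu2], [Gu3] and to Delcroix [De1], [De2]. They reduce the existence of a cscK metric in *one given class* to the sign of a number depending on that class. For the first Chern class of a Fano manifold this is the sign of $I(M)$, so the Kähler–Einstein assertion in (3) can also be obtained from their criteria.

For the other classes, the sign has been studied example by example. The series 1a and 1b are the subject of [Gu1]. In [De2] three manifolds with $b_2=2$ are examined, and two of them are shown to have cscK metrics in all classes. For line 1a with $p=3$, the question is left open in [De3], where a positive answer is predicted. Part (2) shows that the answer is negative (see Remark 5.3).

Our main contribution is that the first Chern class controls all tame classes at once, for every group, dimension and Picard number. We know of no earlier result of this kind. Since extremal metrics on these manifolds have constant scalar curvature, (1) and (2) determine all *Calabi dream manifolds* [CC] of affine type. We do not describe the set of non-tame cscK classes in (2), and we do not consider the three non-affine families of Ahiezer's classification [Ah].

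Section 2 describes the manifolds and their invariant forms. In Section 3 we solve the scalar curvature equation and express the existence criterion through the derivative of a barycenter. Section 4 contains the key step, the concavity of this barycenter. In Section 5 we prove the Main Theorem and give two series of Levi degenerate examples. In one of them the set of cscK classes is disconnected. The numerical estimates are collected in the Appendix.

Throughout, $n=\dim_{\mathbb C}M$ and $dd^c=\frac i\pi\partial\bar\partial$. Curvature and Ricci forms are normalized to represent first Chern classes. We identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant scalar product, and $\hat X$ is the vector field generated by $X\in\mathfrak g$.

## 2. Fundamentals of K-manifolds of affine type

### 2.1 The fibers and the bundles

Let $\Sigma$ be a compact rank one symmetric space of dimension $d\ge2$. Let $Q$ be a compact connected group of isometries which is transitive on its unit tangent bundle. Such a group is semisimple. The compactification $F$ of $T\Sigma$ is given below.

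| $\Sigma$ | $S^d$ | $\mathbb RP^d$ | $\mathbb CP^k$ | $\mathbb HP^k$ | $\mathbb OP^2$ |
|---|---|---|---|---|---|
| $F$ | $Q^d$ | $\mathbb CP^d$ | $\mathbb CP^k\times\mathbb CP^k$ | $\mathrm{Gr}_2(\mathbb C^{2k+2})$ | $EIII$ |
| $r$ | $d$ | $(d+1)/2$ | $k+1$ | $2k+2$ | $12$ |

In every case $\frac{d+1}2\le r\le d$. We use the following classical facts ([Ah], [HS], [PW]).

**(F1)** $F$ is the disjoint union of $T\Sigma$ and a smooth divisor $D_F$, with $c_1(F)=r[D_F]$. The group $Q$ is transitive on $D_F$, and $Q^{\mathbb C}$ is transitive on $T\Sigma$. The map $v\mapsto-v$ of $T\Sigma$ is antiholomorphic.

**(F2)** A suitable constant multiple $x$ of the norm on $T\Sigma$ satisfies $(dd^cx)^d=0$ off the zero section. Moreover, $1/\cosh x$ is the length of the canonical section of $\mathcal O(D_F)$, for a Hermitian metric whose curvature is the symmetric Kähler–Einstein form of $F$.

The last formula can be read on a complexified geodesic. This is a round sphere meeting $D_F$ at its two poles, on which the length in question is $2|z|/(1+|z|^2)$.

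Now let $G/G_Q$ be a flag manifold with an invariant complex structure, and let $G_Q\to Q$ be a surjective homomorphism. The corresponding parabolic subgroup of $G^{\mathbb C}$ acts on $F$ through its Levi quotient. This makes
$$\pi:M=G\times_{G_Q}F\longrightarrow G/G_Q$$
a holomorphic bundle. These are the K-manifolds of affine type.

We identify $F$ with the fiber over the origin and put $D=G\times_{G_Q}D_F$. We extend $x$ and the Hermitian metric of (F2) by $G$-invariance. The curvature $\Theta$ of $\mathcal O(D)$ is then a smooth closed form, positive on the fibers, and
$$\Theta=dd^c\log\cosh x\quad\text{on }M\setminus D .$$
By the slice theorem, a $G$-invariant function is smooth on $M$ if and only if it is a smooth even function of $x$ which is also smooth in $y=e^{-2x}$ at $y=0$.

The orbit $D$ is a flag manifold $G/K$ with $K\subset G_Q$. We fix a maximal torus of $K$ and positive roots compatible with the complex structure of $D$. Let $R'_+$ be the set of positive roots which are not roots of $\mathfrak g_Q$.

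As usual, a class of degree two on a flag manifold is identified with a real weight, namely the value at the origin of the moment map of its invariant representative. Kähler classes are then dominant, and line bundles give integral weights. For $\chi\in\mathfrak z(\mathfrak g_Q)$ let $\omega_\chi$ be the corresponding invariant form on $G/G_Q$. We put
$$\kappa=c_1(G/G_Q)=\sum_{\alpha\in R'_+}\alpha,\qquad \sigma=[\Theta|_D].$$

Since $Q^{\mathbb C}$ has no nontrivial characters, the isomorphism $K_F^{-2}\simeq\mathcal O(2rD_F)$ is equivariant. By (F2), the volume form $\nu=\pi^*\omega_\kappa^{\,n-d}\wedge\Theta^d$ therefore has Ricci form
$$\operatorname{Ric}(\nu)=\pi^*\omega_\kappa+r\Theta .\tag{2.1}$$
The tame classes are the classes $(\chi,s):=[\pi^*\omega_\chi+s\Theta]$, and $c_1(M)=(\kappa,r)$. By adjunction $c_1(D)=\kappa+(r-1)\sigma$. As $D$ is Fano,
$$\langle\kappa+(r-1)\sigma,\alpha\rangle>0\qquad(\alpha\in R'_+).\tag{2.2}$$

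### 2.2 Invariant forms

Call $f:\mathbb R\to\mathbb R$ *admissible* if it is smooth, odd, and smooth in $y$ at $y=0$. Put $s=f(+\infty)$. A primitive $\varphi$ of $f-s\tanh x$ is a smooth function on $M$, and we set
$$\omega(\chi,f)=\pi^*\omega_\chi+s\Theta+dd^c\varphi .$$
On $M_{\rm reg}=\{0<x<\infty\}$ this form equals $\pi^*\omega_\chi+d(f\,d^cx)$. By the $\partial\bar\partial$-lemma, every invariant real $(1,1)$-form in the class $(\chi,s)$ is obtained in this way. Define
$$P_\chi(t)=t^{d-1}\prod_{\alpha\in R'_+}\frac{\langle\chi+t\sigma,\alpha\rangle}{\langle\kappa,\alpha\rangle}.$$
The next lemma is a form of the standard volume computation; compare [PS, §4.2].

**Lemma 2.1.** *The polynomial $P_\chi(t)/t^{d-1}$ is even, and*
$$\omega(\chi,f)^n=\binom nd\,P_\chi(f)\,f'\ \frac{\cosh^{d+1}x}{\sinh^{d-1}x}\ \nu .\tag{2.3}$$

*Proof.* Let $\zeta:M_{\rm reg}\to\mathfrak g$ be the equivariant moment map of $dd^cx$. Up to a universal constant, $\langle\zeta,X\rangle=d^cx(\hat X)$. Hence the moment map of $\omega=\omega(\chi,f)$ equals $\chi+f\zeta$ along $F$. The connected center of $G_Q$ fixes $F$ pointwise, so $\zeta$ takes values in $\mathfrak g_Q$ along $F$.

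Since $\Theta|_F>0$, the form $dd^cx|_F$ is positive on the complex tangent spaces of the level sets of $x$. By (F2) it has a nonzero kernel, which must then contain a vector transversal to these level sets. The derivative of $\zeta$ along such a vector is zero. Thus $\zeta(F\cap M_{\rm reg})$ is a single $G_Q$-orbit.

The moment map $\tanh x\cdot\zeta$ of $\Theta$ extends continuously to $D$, so this orbit is the orbit of $\sigma$. The antiholomorphic map $v\mapsto-v$ changes the sign of $\zeta$. Therefore some element of the Weyl group of $G_Q$ sends $\sigma$ to $-\sigma$. It fixes $\chi$ and permutes $R'_+$, which proves the first assertion.

It suffices to check (2.3) at the points of $F$ where $\zeta=\sigma$. There
$$TM=TF\oplus\{\hat X:X\in\mathfrak g_Q^\perp\}.$$
This splitting is $\omega$-orthogonal, because the moment map sends $F$ into $\mathfrak g_Q$. On the second summand, $\omega(\hat X,\hat Y)$ is a universal multiple of $\langle\chi+f\sigma,[X,Y]\rangle$. Its Pfaffian relative to $\pi^*\omega_\kappa$ is therefore $\prod\langle\chi+f\sigma,\alpha\rangle/\langle\kappa,\alpha\rangle$. On $TF$ we have
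$$\omega^d=d\cdot f^{d-1}f'\,dx\wedge d^cx\wedge(dd^cx)^{d-1},$$
and $\Theta^d$ is the case $f=\tanh x$. This gives (2.3). ∎

The same computation shows that the regular orbits are Levi non-degenerate exactly when no root of $R'_+$ is orthogonal to $\sigma$.

**Lemma 2.2.** *An extremal Kähler metric on $M$ has constant scalar curvature. It becomes $G$-invariant after pulling back by an element of $\operatorname{Aut}^0(M)$.*

*Proof.* By Calabi's theorem [Ca], the connected isometry group of an extremal metric is a maximal compact subgroup of $\operatorname{Aut}^0(M)$. This gives the second assertion.

For an invariant extremal metric, the gradient of the scalar curvature is a $G^{\mathbb C}$-invariant holomorphic vector field. It vanishes on $\{x=0\}$, because the scalar curvature is even in $x$. Since $\{x=0\}$ lies in the open $G^{\mathbb C}$-orbit, the field is zero. ∎

### 2.3 Tame Kähler classes and their barycenter

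**Lemma 2.3.** *The class $(\chi,s)$ is Kähler if and only if $s>0$ and $\langle\chi+s\sigma,\alpha\rangle>0$ for all $\alpha\in R'_+$. In this case $\langle\chi+t\sigma,\alpha\rangle>0$ for $|t|\le s$.*

*Proof.* Necessity follows by restriction to $F$ and to $D$. Conversely, the inequalities extend to $|t|\le s$ by the Weyl group symmetry found above. In particular $\omega_\chi>0$, so $\pi^*\omega_\chi+s'\Theta$ is positive for small $s'>0$. By (2.3) with $f=s'\tanh x$, it is non-degenerate on $M$ for all $0<s'\le s$. Hence it is positive for $s'=s$. ∎

Let $\alpha_1,\dots,\alpha_N$ be the roots of $R'_+$ with $\langle\sigma,\alpha_i\rangle<0$, and set
$$b_i=\frac{\langle\chi,\alpha_i\rangle}{|\langle\sigma,\alpha_i\rangle|},\qquad a_i=\frac{\langle\kappa,\alpha_i\rangle}{|\langle\sigma,\alpha_i\rangle|}.$$
The linear map $(\chi,s)\mapsto(b,s)$ sends $c_1(M)$ to $(a,r)$. It sends tame Kähler classes into the cone
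$$\mathcal C=\{(b,s)\in\mathbb R^{N+1}:\ s>0,\ b_i>s\ \text{for all }i\}.$$
By Lemma 2.3, $M$ is Fano if and only if $(a,r)\in\mathcal C$.

For a tame Kähler class $\xi=(\chi,s)$, the polynomial $P_\chi$ is a positive multiple of $t^{d-1}\prod(b_i^2-t^2)$. Thus the barycenter
$$m=\frac1V\int_0^s tP_\chi(t)\,dt,\qquad V=\int_0^sP_\chi(t)\,dt,$$
depends only on $(b,s)$. It is smooth and homogeneous of degree one on $\mathcal C$, and it extends continuously to $0<s\le\min b_i$. On $\mathcal C$ we have
$$\partial_sm=(s-m)P_\chi(s)/V>0 .\tag{2.4}$$
Finally, we define
$$\beta(\xi)=dm_{(b,s)}(a,r)-(r-1).\tag{2.5}$$
This way of writing a stability invariant, as a derivative in the direction of the canonical class, goes back to [DL] and [BJ].

## 3. The scalar curvature equation

**Theorem 3.1.** *A tame Kähler class $\xi$ contains a cscK metric if and only if $\beta(\xi)>0$.*

This is a reformulation of the criteria of Guan and Delcroix mentioned in the Introduction. The argument of [De2] is carried out for rational classes. Since we need every real class, we give a direct proof.

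### 3.1 Reduction to an ordinary differential equation

Fix $\xi=(\chi,s)$. Write $P=P_\chi$ and $\dot P=\frac d{d\epsilon}\big|_{0}P_{\chi+\epsilon\kappa}$, and put
$$S=\frac1V\Big(rP(s)+\int_0^s\dot P\Big),\qquad H(t)=\int_0^t(SP-\dot P),$$
$$\Gamma=\frac HP,\qquad E(t)=\int_t^s\big(H-(r-1)P\big).$$
By Lemmas 2.1 and 2.3, $\Gamma$ is smooth and odd on $[-s,s]$. By the choice of $S$, we have $\Gamma(s)=r$. Integrating by parts against $t-m$, we get
$$\int_0^sH=r(s-m)P(s)+\int_0^s(t-m)\dot P=V\,dm_{(b,s)}(a,r).$$
Therefore
$$E(0)=V\beta(\xi).\tag{3.1}$$

Suppose that $\omega=\omega(\chi,f)$ is a Kähler form in $\xi$. Its positivity on the kernel of $dd^cx|_F$ gives $f'>0$ for $x>0$. By (2.1) and (2.3), its Ricci form is $\omega(\kappa,g)$, where $g(+\infty)=r$ and
$$g=h-\tfrac12\big(\log(P(f)f')\big)',\qquad h(x)=\tfrac{d-1}2\coth x+\big(r-\tfrac{d+1}2\big)\tanh x .$$
Since $r\le d$ and $\coth x-1>1-\tanh x>0$ for $x>0$, we have
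$$h>r-1,\qquad h=r-1+O(e^{-2x})\quad(x\to+\infty).\tag{3.2}$$

Apply (2.3) to $\omega+\epsilon\operatorname{Ric}(\omega)$ and differentiate at $\epsilon=0$. The scalar curvature $\operatorname{Scal}=n\operatorname{Ric}(\omega)\wedge\omega^{n-1}/\omega^n$ then satisfies
$$\operatorname{Scal}\cdot P(f)f'=(P(f)g)'+\dot P(f)f'.$$
If it is constant, integration over $]0,\infty[$ shows that it equals $S$. So $\omega$ is cscK if and only if $g=\Gamma(f)$, that is,
$$\big(\log(P(f)f')\big)'=2h-2\Gamma(f).\tag{3.3}$$
Multiplying by $\frac12P(f)f'$ and integrating from $0$, we obtain
$$\tfrac12P(f)f'=E(f)-E(0)+T(x),\qquad T(x)=\int_0^x(h-r+1)P(f)f'.\tag{3.4}$$
Letting $x\to\infty$ gives $E(0)=T(\infty)>0$. By (3.1), this proves the necessity in Theorem 3.1.

### 3.2 Existence of a solution

Assume now that $E(0)>0$. The sign count in the following lemma is familiar from [Hw] and [De2].

**Lemma 3.2.** *$E>0$ on $[0,s[$.*

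*Proof.* On $]0,s]$ we have
$$\frac{E''}P=\frac{(r-1)(d-1)}t+\sum_{\alpha\in R'_+}\frac{\langle\kappa+(r-1)\sigma,\alpha\rangle}{\langle\chi+t\sigma,\alpha\rangle}-S .$$
By (2.2) this function is convex, and it tends to $+\infty$ at $0$. So $E'$ first increases, then decreases, and then possibly increases again. Since $E'(0)=0$ and $E'(s)=-P(s)<0$, it changes sign once, from positive to negative. The claim follows from $E(0)>0=E(s)$. ∎

*End of the proof of Theorem 3.1.* We proceed in three steps.

**Claim 1.** *There is a family $f_\lambda$, $\lambda>0$, of smooth odd functions on $\mathbb R$ with $f_\lambda'>0$, depending continuously on $\lambda$, which solve (3.3) as long as $0<f_\lambda\le s$.*

The function $\Pi(t)=(\int_0^tP)^{1/d}$ on $[0,s]$ is $t$ times a smooth positive even function, and $\Pi'>0$. Extend it to an odd diffeomorphism of $\mathbb R$. Extend $\Gamma$ to a smooth odd function with compact support. Write
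$$A(x)=\sinh^{d-1}x\,\cosh^{2r-d-1}x=x^{d-1}A_0(x).$$
Then $A'/A=2h$, and $A_0$ is smooth, even and positive. Consider the system
$$f(x)=\Pi^{-1}\Big(\lambda x\Big[\int_0^1z^{d-1}A_0(zx)e^{-2\psi(zx)}dz\Big]^{1/d}\Big),\qquad\psi(x)=\int_0^x\Gamma(f).\tag{3.5}$$

Substitution gives a Volterra equation for $\psi$. Starting from $\psi=0$, all Picard iterates are even and satisfy $|\psi(x)|\le|x|\sup|\Gamma|$. For bounded $(x,\lambda)$, the value $\Gamma(f(x))$ is Lipschitz in $\psi$ for the supremum norm on $[0,|x|]$. The iterates therefore converge, locally uniformly in $(x,\lambda)$. The solution is smooth by induction on (3.5).

We have $f_\lambda'(0)>0$ and $(\Pi(f_\lambda)^d)'=\lambda^dAe^{-2\psi}$. Hence $f_\lambda'>0$. While $0<f_\lambda\le s$, the last identity reads $P(f_\lambda)f_\lambda'=\lambda^dAe^{-2\psi}$, which implies (3.3).

**Claim 2.** *For some $\lambda$ we have $f_\lambda(+\infty)=s$.*

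Let $\Lambda_+$ be the set of $\lambda$ such that $f_\lambda$ exceeds $s$ somewhere. Let $\Lambda_-$ be the set of $\lambda$ for which there is $X>0$ with
$$f_\lambda(X)<s,\qquad T_\lambda(X)+V\sup_{x\ge X}(h-r+1)<E(0).$$
Here $T_\lambda(X)=\lambda^d\int_0^X(h-r+1)Ae^{-2\psi}$. Both sets are open. The bound on $\psi$ is independent of $\lambda$. So (3.5) and (3.2) show that $\Lambda_+$ contains all large $\lambda$ and $\Lambda_-$ contains all small $\lambda$.

The two sets are disjoint. Indeed, if $\lambda\in\Lambda_-$ and $f_\lambda(x_1)=s$, then $T_\lambda(x_1)<E(0)$. By (3.4) this gives $f_\lambda'(x_1)<0$, which is impossible.

By connectedness, some $\lambda$ lies in neither set. The function $f=f_\lambda$ increases to a limit $\ell\le s$. The right side of (3.4) has a limit at infinity and the left side is integrable, so
$$T(\infty)=E(0)-E(\ell).$$
If $\ell<s$, Lemma 3.2 gives $T(\infty)<E(0)$, and then $\lambda\in\Lambda_-$. Thus $\ell=s$.

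**Claim 3.** *This function $f$ is admissible and $\omega(\chi,f)$ is Kähler.*

By (3.3), $(\log(P(f)f'))'\to-2$. Hence $f'$ and $s-f$ are $O(e^{-x})$. The function $U=e^{2x}P(f)f'$ then satisfies
$$(\log U)'=2(h+1-\Gamma(f))=O(e^{-x}),$$
so it has a finite positive limit. In the variable $y$,
$$\frac{df}{dy}=-\frac U{2P(f)},\qquad\frac{d\log U}{dy}=\frac{\Gamma(f)-h-1}y .$$
The first equation shows that $f$ is $C^1$ up to $y=0$. If $f$ is $C^k$ with $k\geq1$, the numerator in the second equation is $C^k$ and vanishes at $y=0$. Then $U$ is $C^k$, and $f$ is $C^{k+1}$. So $f$ is admissible.

By (2.3), the ratio $\omega(\chi,f)^n/\nu$ is positive on $M_{\rm reg}$. It is also positive on the two singular orbits, because $f'(0)>0$ and $U(+\infty)>0$. Thus $\omega(\chi,f)$ is non-degenerate and has constant signature. Write it as $\omega_0+dd^c\varphi_0$ with $\omega_0$ Kähler. It is positive at a minimum of $\varphi_0$, hence everywhere. By (3.3), it is cscK. ∎

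## 4. The concavity of the barycenter

**Theorem 4.1.** *The function*
$$m(b,1)=\frac{\int_0^1t^d\prod_i(b_i^2-t^2)\,dt}{\int_0^1t^{d-1}\prod_i(b_i^2-t^2)\,dt}$$
*is strictly concave in $b\in\,]1,\infty[^N$.*

The proof regards the weight as the invariant measure of a diffusion whose drift is jointly concave in $t$ and $b$. This kind of hypothesis resembles the one in the GHS inequality of Ellis, Monroe and Newman [EMN]. We interpolate between quantile functions, as in [Mc], and use a Poisson equation, as in Stein's method.

Let $w_b$ be the probability density on $[0,1]$ proportional to $t^{d-1}\prod(b_i^2-t^2)$, and put $W_b=t^2w_b$. Then
$$W_b'=B(t,b)\,w_b,\qquad B(t,b)=(d+1)t-2\sum_{i=1}^N\frac{t^3}{b_i^2-t^2}.\tag{4.1}$$
Each summand has the form $b_i\Phi(t/b_i)$, where $\Phi(z)=z^3/(1-z^2)$ is strictly convex on $[0,1[$. Hence $B$ is jointly concave in $(t,b)$. The midpoint inequality between two points is strict unless all the ratios $t/b_i$ agree at these points.

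Fix $b$, write $m=m(b,1)$, and define
$$u(t)=\frac1{W_b(t)}\int_0^t(m-z)\,w_b(z)\,dz\qquad(0<t\le1).$$
Then $u>0$ on $]0,1[$, $u(1)=0$, and $u=O(1/t)$ at $0$. By (4.1),
$$t^2u'+B(t,b)\,u=m-t.\tag{4.2}$$

**Lemma 4.2.** *The function $u$ is non-increasing.*

*Proof.* For $\tau>0$ put $Y=W_b\,(u-\tau)$. Then $Y(0)=0$, $Y(1)<0$, and
$$Y'=\big(m-t-\tau B(t,b)\big)\,w_b .$$
The factor in parentheses is convex in $t$ and positive at $0$. So $Y$ first increases, then decreases, and then possibly increases to its negative final value. Therefore $\{u>\tau\}=\{Y>0\}$ is an interval with left endpoint $0$. This holds for all $\tau>0$, which proves the lemma. ∎

*Proof of Theorem 4.1.* Let $b=\frac12(b^0+b^1)$ with $b^0\ne b^1$, and let $u$ be the function attached to $b$. For $k=0,1$, let $q_k:[0,1]\to[0,1]$ be the inverse of $t\mapsto\int_0^tw_{b^k}$. It is smooth on $]0,1]$, with
$$q_k'=\frac1{w_{b^k}(q_k)},\qquad\int_0^1q_k=m(b^k,1).$$
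By (4.1), the function $e_k=W_{b^k}(q_k)$ satisfies
$$e_kq_k'=q_k^2,\qquad e_k'=B(q_k,b^k).$$

Put $q=\frac12(q_0+q_1)$ and $e=\frac12(e_0+e_1)$. The Cauchy–Schwarz inequality and the concavity of $B$ give
$$eq'\ge q^2,\qquad e'\le B(q,b).$$
The second inequality is strict near $1$, since $q_0(1)=q_1(1)=1$ and $b^0\ne b^1$. Using $u\ge0$, $u'\le0$ and (4.2), we find
$$\big(e\,u(q)\big)'=e'u(q)+eq'u'(q)\le B(q,b)\,u(q)+q^2u'(q)=m(b,1)-q,$$
with strict inequality on an interval.

The function $e\,u(q)$ vanishes at $1$. It tends to zero at $0$, because $e=O(q^{d+1})$ and $u(q)=O(1/q)$. Integration over $[0,1]$ therefore gives
$$0<m(b,1)-\tfrac12\big(m(b^0,1)+m(b^1,1)\big).\qquad∎$$

**Corollary 4.3.** *The function $m$ is concave on $\mathcal C$. If $(b,s)\in\mathcal C$ and $0<s'\le\min b_i'$, then*
$$dm_{(b,s)}(b',s')\ge m(b',s'),$$
*with equality only if $(b',s')$ is proportional to $(b,s)$.*

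*Proof.* Concavity follows from $m(b,s)=s\,m(b/s,1)$. For the inequality we may assume $s=s'=1$. By Euler's identity, the left side equals $m(b,1)+dm_{(b,1)}(b'-b,0)$. A strictly concave function, continuous up to the boundary, lies strictly below each tangent plane away from the point of contact. ∎

## 5. K-manifolds with constant scalar curvature in every class

### 5.1 The tame classes

Put $\beta_*=m(a,s_*)-r+1$. This number has the same sign as $I(M)$.

**Theorem 5.1.** *The infimum of $\beta$ over the tame Kähler classes is $\beta_*$. It is attained at $c_1(M)$ if $M$ is Fano, and it is not attained otherwise.*

*Moreover, if $M$ is Fano and a tame Kähler class $\xi$ contains no cscK metric, then neither does any class on the segment from $c_1(M)$ to $\xi$.*

*Proof.* By (2.4) and Corollary 4.3,
$$\beta(\xi)+r-1=dm_{(b,s)}(a,s_*)+(r-s_*)\,\partial_sm(b,s)\ \ge\ m(a,s_*).$$
If $M$ is not Fano, then $(a,s_*)\notin\mathcal C$ and the inequality is strict.

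For $0<s<\min a_i$ the class $(\kappa,s)$ is Kähler, and Euler's identity gives
$$\beta(\kappa,s)=m(a,s)+(r-s)\,\partial_sm(a,s)-r+1.\tag{5.1}$$
We have $(r-s)P_\kappa(s)\to0$ as $s\to s_*$. By (2.4), the expression (5.1) tends to $\beta_*$. If $M$ is Fano, it equals $\beta_*$ at $s=r$.

For the last assertion, let $\xi_\tau=(1-\tau)c_1(M)+\tau\xi$ and $\mu(\tau)=m(\xi_\tau)$. Euler's identity gives
$$\beta(\xi_\tau)=\mu-\tau\mu'-r+1 .$$
The derivative of the right side is $-\tau\mu''\ge0$. Hence $\beta(\xi_\tau)\le\beta(\xi)\le0$, and Theorem 3.1 applies. ∎

Theorems 3.1 and 5.1 show that all tame Kähler classes contain cscK metrics exactly when $\beta_*>0$, or $\beta_*=0$ and $M$ is not Fano. If $M$ is Kähler–Einstein, it is Fano because $c_1(M)|_F>0$, and then $\beta_*=\beta(c_1(M))>0$. This proves part (1) of the Main Theorem and the first assertion of part (2).

### 5.2 The fiber $\mathbb CP^k\times\mathbb CP^k$

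We use a theorem of Ross and Thomas [RT, Theorem 5.12]. Let $\mathcal E$ be a vector bundle on a projective manifold, with a subbundle of strictly larger slope with respect to an ample class $\eta$. Then the class $\mathcal O(1)+l\eta$ on $\mathbb P(\mathcal E)$ contains no cscK metric for all large integers $l$.

**Proposition 5.2.** *If $F=\mathbb CP^k\times\mathbb CP^k$ and $M$ is not homogeneous, some Kähler class of $M$ contains no extremal metric.*

*Proof.* Write $F=\mathbb P(Z)\times\mathbb P(Z^*)$ with $Z=\mathbb C^{k+1}$, and consider the flag manifold $M'=G\times_{G_Q}\mathbb P(Z)=G/K'$. The Euler sequence
$$0\to\Omega^1_{\mathbb P(Z)}\to Z^*\otimes\mathcal O(-1)\to\mathcal O\to0$$
is $\mathrm{PGL}(Z)$-equivariant. It induces a sequence $0\to\mathcal F\to\mathcal E\to\mathcal O\to0$ on $M'$, and $M$ is the bundle of lines in $\mathcal E$. The subbundle $\mathcal F$ has larger slope than $\mathcal E$ as soon as its degree is positive.

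Let $\gamma=-c_1(\mathcal F)$. This is the sum of the positive roots of $\mathfrak g_Q$ which are not roots of $\mathfrak k'$. It is a combination, with all coefficients positive, of the simple roots of the ideal $\mathfrak{su}_{k+1}\subset\mathfrak g_Q$ acting on $F$.

If this subalgebra were an ideal of $\mathfrak g$, then $M$ would be the homogeneous manifold $F\times G/G_Q$. So some simple root $\alpha_0\in R'_+$ is adjacent to its Dynkin diagram. For this root, $\langle\gamma,\alpha_0\rangle<0$.

The volume of an ample class $\eta$ on $M'$ is a constant multiple of $\prod\langle\eta,\alpha\rangle$, taken over the positive roots $\alpha$ outside $\mathfrak k'$. Differentiating in the direction $\gamma$, we see that $\deg_\eta\mathcal F$ is a positive multiple of
$$-\sum_\alpha\frac{\langle\gamma,\alpha\rangle}{\langle\eta,\alpha\rangle}.$$
Choose $\langle\eta,\alpha_0\rangle=\epsilon$, and keep the products of $\eta$ with the other simple roots fixed. As $\epsilon\to0$, a term of the sum is unbounded only if $\alpha$ is a multiple of $\alpha_0$ modulo the roots of $\mathfrak k'$. Each such term equals $\langle\gamma,\alpha_0\rangle/\epsilon$.

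Thus $\deg_\eta\mathcal F>0$ for some rational ample $\eta$. The theorem of Ross and Thomas and Lemma 2.2 conclude the proof. ∎

This completes part (2).

**Remark 5.3.** Line 1a with $p=3$ is the blow-up of $\mathbb CP^2\times\mathbb CP^2$ along the diagonal. The positive prediction of [De3] for this manifold comes from a slip in an integration. In the notation of [De3, §3], the last of the four displayed integrals should contain $-4b^2$ in place of $4a^2$. After this correction the invariant computed there satisfies $C(\frac1{10},\frac15)=-5.41625\cdot10^{-7}<0$, in agreement with Proposition 5.2.

### 5.3 Levi non-degenerate orbits

By part (1) of the Main Theorem of [PS], a manifold as in our part (3) either appears in Table 1, or is obtained from line 4 or 5 by replacing $\mathbb CP^d$ with $Q^d$.

**Lemma 5.4.** *The last two possibilities do not occur.*

*Proof.* The weight $\sigma$ is orthogonal to the center of $\mathfrak g_Q$, which acts trivially on $F$. For $F=Q^d$ the normal bundle of $D_F$ is $\mathcal O(1)$, so $\sigma$ is the highest weight of the vector representation of $\mathfrak{so}_{d+1}$.

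In both cases the roots of $R'_+$ restrict to the weights of a half-spin representation of this algebra. For $d=7$, triality would also allow the vector representation. But then some root of $R'_+$ would be orthogonal to $\sigma$, and the orbits would be Levi degenerate.

It follows that $\langle\sigma,\alpha^\vee\rangle=\pm\frac12$ for $\alpha\in R'_+$. This is impossible, because $\sigma$ is the class of a line bundle on the flag manifold $D$ and is therefore an integral weight. ∎

In the Appendix we check that $I(M)>0$ throughout Table 1, and that only line 1b with $p=3$ fails to be Fano. A cscK metric in the class $c_1(M)>0$ is Kähler–Einstein. Part (3) now follows from parts (1) and (2), and the Main Theorem is proved. ∎

### 5.4 New examples with Levi degenerate orbits

The first series has unbounded Picard number.

**Corollary 5.5.** *Let $\mathcal V$ be a rank two quotient of two consecutive tautological bundles on any partial flag manifold of $\mathbb C^p$. Then every Kähler class of $\mathbb P(\operatorname{Sym}^2\mathcal V)$ contains a cscK metric.*

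*Proof.* Here $d=2$, $r=\frac32$ and $\sigma=2(\varepsilon_j-\varepsilon_{j+1})$, where $\{j,j+1\}$ is the block of indices belonging to $\mathcal V$. There is one number $a_i$ for each index outside this block.

The weight $\kappa$ is obtained from $(p-1,p-3,\dots,1-p)$ by averaging over each block. So, on either side of $\{j,j+1\}$, the numbers $2a_i$ are obtained from an initial part of $3,5,7,\dots$ by averaging over blocks. In particular $s_*=\frac32$, and
$$m(a,s_*)=\tfrac12m(2a,3)\ge\tfrac12m(2a,2).$$
It suffices to prove $m(2a,2)>1$. This follows if $P_0(t)=t\prod(4a_i^2-t^2)$ satisfies $P_0(1+z)>P_0(1-z)$ for $0<z<1$.

The function
$$L(c)=\log\frac{c^2-(1+z)^2}{c^2-(1-z)^2}=-\sum_{k\ge1}\frac{(1+z)^{2k}-(1-z)^{2k}}{k\,c^{2k}}$$
is negative and concave for $c\ge3$. By Jensen's inequality,
$$\sum_iL(2a_i)\ge2\sum_{l\ge1}L(2l+1)=2\log\prod_{l\ge1}\frac{(2l-z)(2l+2+z)}{(2l+z)(2l+2-z)}=2\log\frac{2-z}{2+z}.$$
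Hence
$$\frac{P_0(1+z)}{P_0(1-z)}\ge\frac{(1+z)(2-z)^2}{(1-z)(2+z)^2}=\frac{4-3z^2+z^3}{4-3z^2-z^3}>1.\qquad∎$$

The second series shows what can happen when $I(M)<0$.

**Corollary 5.6.** *Let $d\ge5$ and $M=\mathrm{SO}_{d+3}\times_{\mathrm{SO}_2\times\mathrm{SO}_{d+1}}Q^d$, with the standard action of $\mathrm{SO}_{d+1}$ on $Q^d$. Then $M$ is Fano with $b_2=2$, and the set of Kähler classes containing an extremal metric has exactly two connected components.*

*Proof.* We have $\kappa=(d+1)\varepsilon_1$, $\sigma=\varepsilon_2$, $N=1$ and $a_1=d+1>r=d$. So $M$ is Fano. Up to scaling, its Kähler classes are the classes $(\kappa,s)$ with $0<s<d+1$. Direct integration gives
$$I(M)=d^{\,d-1}\,\frac{(d+1)(d+2)(d+3)-3d^3}{(d+2)(d+3)},$$
which is negative for $d\ge5$.

By (5.1), $\beta(\kappa,s)$ tends to $\frac1{d+1}$ as $s\to0$, and to $\frac3{d+3}$ as $s\to d+1$. By Theorem 5.1, the set $\{s:\beta(\kappa,s)\le0\}$ is therefore a compact subinterval of $]0,d+1[$ containing $d$. Now apply Theorem 3.1 and Lemma 2.2. ∎

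## Appendix

In Table 1 the base is Hermitian symmetric and $G$ is simply laced. Give the roots square length $2$. For $\alpha\in R'_+$, the product $\langle\kappa,\alpha\rangle$ is then the Fano index of the corresponding factor of the base.

The weight $\sigma$ is the highest weight of the vector representation of $\mathfrak{so}_{d+1}$ in line 1a, and twice this weight in the other lines. Hence $|\langle\sigma,\alpha\rangle|$ equals $2$ in line 1b and $1$ otherwise. This gives the numbers $a_i$ in Table A1. (For line 3, the coefficient $\ell-1$ in [PS, Table A1] should read $\ell-3$.) The Fano condition $r<\min a_i$ fails only in line 1b with $p=3$.

In the Fano cases we split the integral $I(M)$ at $t=r-1$, as in [GC] and [PS]. The function $\phi(t)=\prod(1-t^2/a_i^2)$ satisfies $\phi(r)\le\phi\le1$ on $[0,r]$. So $I(M)>0$ whenever $C\phi(r)>1$, where
$$C=\frac{\int_{r-1}^r(t-r+1)t^{d-1}dt}{\int_0^{r-1}(r-1-t)t^{d-1}dt}=1+\frac{(d+1-r)\,r^d}{(r-1)^{d+1}}.$$

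| n° | $d$ | $r$ | $a_i$ (multiplicity) | $C$ | $\phi(r)$ |
|---|---|---|---|---|---|
| 1a | 2 | 2 | $p$ $(p-2)$ | $5$ | $\ge1/2$ |
| 1b | 2 | $3/2$ | $p/2$ $(p-2)$ | see below | see below |
| 2 | 3 | 2 | $p$ $(p-2)$, $q$ $(q-2)$ | $17$ | $\ge1/4$ |
| 3 | 5 | 3 | $p$ $(2p-8)$ | $1+(3/2)^6$ | $\ge(7/16)^2$ |
| 4 | 7 | 4 | $8$ $(4)$ | $1+(4/3)^8$ | $(3/4)^4$ |
| 5 | 9 | 5 | $12$ $(8)$ | $1+(5/4)^{10}$ | $(119/144)^8>(4/5)^8$ |

**Table A1**

The bounds in lines 1a, 2 and 3 follow from Bernoulli's inequality:
$$\Big(1-\frac4{p^2}\Big)^{p-2}\ge1-\frac{4(p-2)}{p^2}\ge\frac12,\qquad\Big(1-\frac9{p^2}\Big)^{p-4}\ge1-\frac{9(p-4)}{p^2}\ge\frac7{16}.$$
Thus $C\phi(r)>1$ in lines 1a, 2, 3, 4 and 5.

In line 1b we have $s_*=\frac32$ for every $p\ge3$, and $2a$ is the vector of line 1a. By homogeneity, (2.4) and the result for line 1a,
$$m\big(a,\tfrac32\big)=\tfrac12m(2a,3)\ge\tfrac12m(2a,2)>\tfrac12=r-1.$$
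So $I(M)>0$ in this case as well.
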